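# Universality of higher-order quantum reservoirs built from three spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Higher-order quantum reservoir computing joins small quantum systems by classical linear connections. Its computational power has so far been supported by simulations. We prove that it is universal. For almost every three-spin transverse-field Ising Hamiltonian, networks of copies of this one untrained system approximate every fading-memory filter, up to a delay that we show to be unavoidable. The encoding, connections and readout are all affine, and the networks have the echo state property. Two spins never suffice. With signed connections, a multiplication to accuracy $\varepsilon$ takes $O(\log(1/\varepsilon))$ copies and, up to logarithms, $O(\varepsilon^{-2})$ measurements per signal. In closed loop, $S$ measurements per signal suffice to follow a chaotic polynomial map for $(\frac12-o(1))\ln S$ Lyapunov times.

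## I. Introduction

Quantum reservoir computing (QRC) processes a time series by driving a quantum system and fitting a linear combination of the measured signals [1]. It is attractive for near-term hardware because the quantum system need not be designed or trained. Large spin systems are nevertheless hard to address, which motivates using several small ones in parallel [2].

Tran and Nakajima [3] went further and connected such systems by classical linear feedback. They called the result a higher-order quantum reservoir (HQR) and showed numerically that it can emulate nonlinear dynamics, including spatiotemporal chaos. They left open how to obtain an arbitrary nonlinear function when only Hamiltonian evolution is available.

Existing universality theorems do not answer this question. Most use a polynomial readout [4–7], so the classical computer performs the multiplications. The recent theorem for a single atom before a mirror [8] likewise reads out powers of a quadrature, and uses a growing number of field modes. Gonon, Martínez-Peña and Ortega [9] obtain universality with a linear readout. Their quantum circuit is trained for the target, encodes data through trigonometric functions, and acts on a register that grows with the accuracy. For the affine qubit-reset encoding of Ref. [3], a negative result is known: without feedback, the output is affine in each individual input [10].

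In this paper, we show that linear connections remove this obstruction for almost every Ising system of three or more spins. The Hamiltonian is fixed before the target and the accuracy are chosen, and only one spin per system is measured. To our knowledge, this is the first universality theorem for QRC that combines a generic untrained Hamiltonian, quantum systems of constant size, and purely affine classical processing.

Section III derives an identity that turns the nonlinear response of a spin system into an exact square. Section IV proves universality, identifies the resources it requires, and treats measurement noise. Section V gives guarantees for contracting and chaotic dynamics. All results are analytical.

## II. Preliminaries

*Operators.* We write $X_j,Y_j,Z_j$ for the Pauli operators of spin $j$. On a Hilbert space of dimension $n$, we use $\langle A,B\rangle=\mathrm{Tr}(A^\dagger B)/n$. The normalized partial trace over the first spin is $\mathsf E=\frac12\mathrm{Tr}_1$. For $N$ spins, let $p=Z_2\cdots Z_N$ and $P=Z\otimes p$.

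*Streams and filters.* A stream is a bounded sequence $a=(a_k)_{k\in\mathbb Z}$, with the supremum norm. Streams are multiplied pointwise, and $(Da)_k=a_{k-1}$. A filter is a causal map from input streams to real streams that commutes with $D$. For inputs $\boldsymbol u_k\in[0,1]^d$, it has *fading memory* if its output at time zero is continuous in the product topology [11]. Filters are compared uniformly over inputs and times. By the Stone–Weierstrass theorem, polynomials in finitely many present and past inputs are dense among fading-memory filters.

"Almost every Hamiltonian" refers to Lebesgue measure on the coefficients. The notation $\tilde O$ omits logarithmic factors.

## III. Quantum reservoir modules

### A. Model and dynamics

A *module* is one reservoir of Ref. [3]. It has $N$ spins and the Hamiltonian

$$H=\sum_{i<j}h_{ij}X_iX_j+\sum_j g_jZ_j,\tag{1}$$

which is real and commutes with $P$. At step $k$, the first spin is reset to $(1-u'_k)|0\rangle\langle0|+u'_k|1\rangle\langle1|$. The module then evolves by $U=e^{-iH\tau}$.

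Put $s_k=1-2u'_k$, and write the state of spins $2,\dots,N$ after step $k$ as $(I+x_k)/2^{N-1}$. The traceless operator $x_k$ obeys the state-affine equation (see also Ref. [12])

$$x_k=Tx_{k-1}+s_k(b+Rx_{k-1}),\tag{2}$$

where

$$Tx=\mathsf E[U(I\otimes x)U^\dagger],\qquad Rx=\mathsf E[U(Z\otimes x)U^\dagger],\qquad b=\mathsf E[UZ_1U^\dagger].$$

The module is *at rest* if $x=0$.

Each step is sampled at $V$ virtual nodes $t_v=v\tau/V$. With $Z_j(t)=e^{iHt}Z_je^{-iHt}$, the signals are

$$y_k^{j,v}=\big\langle Z_j(t_v),\ s_kZ_1+I\otimes x_{k-1}+s_kZ\otimes x_{k-1}\big\rangle .\tag{3}$$

### B. Regular modules

Let $\mathcal W$ be the real space of Hermitian operators that commute with $Z_1$ and $P$ and are orthogonal to $I$ and $P$. Its dimension is $4^{N-1}-2$. Let $\Pi$ be the orthogonal projection onto $\mathcal W$.

The second argument in Eq. (3) commutes with $Z_1$. The first commutes with $P$ and is orthogonal to $I$ and $P$. We may therefore replace $Z_j(t_v)$ by $\Pi Z_j(t_v)$ in that equation.

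**Definition 1.** A module is *regular* if:

- (R1) $T$ has spectral radius less than one on traceless operators;
- (R2) the operators $\Pi Z_1(t_v)$, $1\le v\le V$, span $\mathcal W$;
- (R3) $b,Tb,p,Tp,T^2p$ are linearly independent.

**Lemma 1.** *Let $N\ge3$, $\tau>0$ and $V\ge4^{N-1}-2$. Almost every Hamiltonian (1) gives a regular module.*

The proof is in Appendix A. For three spins, $V=14$ is enough.

By (R1), we can choose a norm on the complex traceless operators and $r\in(0,1]$ such that

$$\kappa:=\|T\|+r\|R\|<1.\tag{4}$$

For every real or complex stream with $\|s\|\le r$, Eq. (2) then has a unique bounded solution $x[s]$. It satisfies $\|x[s]\|\le\|b\|\|s\|/(1-\kappa)$.

### C. A squaring identity

By (R3), there is an operator $\ell$ in the real span of the five listed operators such that

$$\langle\ell,Tb\rangle=-1,\qquad \ell\perp b,\ p,\ Tp,\ T^2p.$$

Both $T$ and its adjoint preserve the traceless Hermitian operators that commute with $p$. This space contains $b$ and $p$. Hence $Z\otimes(T^\dagger)^i\ell\in\mathcal W$ for $i=0,1,2$. Also $Z_1\in\mathcal W$. By (R2), fixed linear combinations of the signals at step $k$ give exactly

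$$s_k\qquad\text{and}\qquad \Gamma_i[s]_k=s_k\langle\ell,T^ix[s]_{k-1}\rangle\quad(i=0,1,2).\tag{5}$$

For a stream $a$, define

$$\xi[a]_k=\sum_{n\ge1}a_{k-n}T^{n-1}b,\qquad q_i[a]_k=a_k\langle\ell,T^i\xi[a]_k\rangle.$$

Each $q_i$ is a continuous quadratic map that commutes with $D$. It is the second-order Volterra term of $\Gamma_i$ [11,13]. Indeed, $e_k=x[s]_k-\xi[s]_{k+1}$ satisfies $e_k=Te_{k-1}+s_kRx_{k-1}$, so $\|e\|=O(\|s\|^2)$. Thus

$$\Gamma_i[\delta a]=\delta^2q_i[a]+O(\delta^3),\tag{6}$$

uniformly on bounded sets of streams.

Each $q_i$ depends on the entire past. The next identity cancels this dependence.

**Lemma 2.** *For a regular module and every stream $a$,*

$$D(a^2)=(q_0+q_1)[a]-q_1[a+Da]+(q_1+q_2)[Da].\tag{7}$$

*Proof.* Write $\xi=\xi[a]$. After expanding $q_1[a+Da]$, the right side at time $k$ is

$$\big\langle\ell,\ (a_k-a_{k-1}T)(\xi_k-T\xi_{k-1})\big\rangle .$$

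Since $\xi_k-T\xi_{k-1}=a_{k-1}b$, this equals $a_ka_{k-1}\langle\ell,b\rangle-a_{k-1}^2\langle\ell,Tb\rangle=a_{k-1}^2$. ∎

## IV. Higher-order quantum reservoirs

### A. Higher-order model

Collect the rescaled signals $z=(1+y)/2$ of all modules in a vector $\boldsymbol z_k$. As in Ref. [3], the modules receive

$$\boldsymbol u'_k=(1-\alpha)W_{\rm in}\begin{pmatrix}1\\ \boldsymbol u_k\end{pmatrix}+\alpha W_{\rm con}\boldsymbol z_{k-1}.\tag{8}$$

We have set one input channel to the constant $1$. A *readout* is an affine function of $\boldsymbol z_k$.

Reference [3] uses nonnegative matrices with row sums at most one and no self-connections. We call a network of copies of a regular module *admissible* if it obeys these constraints, has no directed cycles, and keeps $|s_k|\le r$ for all values of the inputs and signals. A *signed* network allows arbitrary real weights, provided $|s_k|\le1$ during operation.

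### B. Properties of the networks

*Asymptotic stability.* Compare two runs of an admissible network with the same input. By Eqs. (2) and (4), the differences in each module obey

$$\|\Delta x_k\|\le\kappa\|\Delta x_{k-1}\|+C|\Delta s_k|.$$

Modules without predecessors have $\Delta s_k=0$. Induction along the graph shows that all differences decay exponentially. Admissible networks therefore have the quantum echo state property of Ref. [3], and each readout defines a filter.

*Limits on nonlinearity.* Three restrictions hold for any weights and any number of modules. The second is the known bound of Ref. [10].

**Proposition 1.** *Consider a readout at step $k$, with the initial states fixed.*

1. *It is a polynomial of degree at most $2^L$ in $\boldsymbol u_{k-L}$.*
2. *If $\alpha=0$, it is affine in $\boldsymbol u_{k-L}$ for every $L$.*
3. *If every module has at most two spins, it is affine in the whole input sequence.*

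*Proof.* At step $k-L$, all states and signals are affine in $\boldsymbol u_{k-L}$. Equations (2) and (3) are affine in each of $s$ and $x$, so the degree at most doubles per step. If $\alpha=0$, later values of $s$ do not depend on $\boldsymbol u_{k-L}$, and the degree does not grow.

For $N=2$, we have $\mathcal W=\mathrm{span}(Z_1,Z_2)$. Each signal is then a linear combination of $s_k$ and $\langle Z,x_{k-1}\rangle=y_{k-1}^{2,V}$, so the network obeys an affine recursion. For $N=1$, the signal is $s_k$. ∎

*Universality.* Connections, three spins and an output delay are thus necessary. Our main theorem shows that they are sufficient.

**Theorem 1.** *Fix a regular module and $\alpha\in(0,\frac12]$. For every fading-memory filter $\Phi$ and every $\varepsilon>0$, there are a delay $L$ and an admissible network of copies of this module with a readout within $\varepsilon$ of $D^L\Phi$. If $\Phi$ is a polynomial of degree $n\ge1$, one can take $L=2\lceil\log_2n\rceil$ for every $\varepsilon$.*

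For the target $u_k^n$, Proposition 1 shows that this delay is optimal within a factor of two.

*Proof.* Let $\mathcal S$ be the uniform closure of the readouts of admissible networks. Disjoint unions of admissible networks are admissible, so $\mathcal S$ is a linear space. A module with $u'=\frac12$ has the constant signal $z=\frac12$. Hence $\mathcal S$ is the closed span of the individual signals $z$.

For small $\delta>0$, the choice $u'=(1-\delta)/2+\delta u^{(j)}/2$ is admissible, because its input row has sum $1/(2-2\alpha)\le1$. It gives $s=\delta(1-u^{(j)})$. By Eq. (5), every input component $u^{(j)}$ lies in $\mathcal S$.

Now let $z,z'$ be signals of an admissible network, possibly equal. Attach a new module with

$$u'=\tfrac12+\tfrac\delta2D(z+z'),\qquad\text{that is,}\qquad s=-\delta D(z+z').$$

The enlarged network is admissible for small $\delta>0$. Equation (5) gives $Dz\in\mathcal S$ on taking $z'=z$. Dividing $\Gamma_i$ by $\delta^2$ and using Eq. (6) gives $Dq_i[z+z']\in\mathcal S$.

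By polarization, $q_i$ of any real linear combination of signals is a linear combination of terms $q_i[z+z']$. By continuity,

$$f\in\mathcal S\quad\Longrightarrow\quad Df\in\mathcal S\ \text{ and }\ Dq_i[f]\in\mathcal S .$$

Apply this to $f$, $f+Df$ and $Df$. Lemma 2 gives $D^2(f^2)\in\mathcal S$. Polarizing again gives $D^2(ff')\in\mathcal S$ for all $f,f'\in\mathcal S$.

The space $\mathcal S$ contains the constants and all delayed inputs. By induction on $j$, it contains $D^{2j}f$ for every monomial $f$ of degree at most $2^j$. Linearity and the density of polynomials complete the proof. ∎

The theorem has three further consequences.

First, the delay can be hidden by repeating inputs. Approximate $\Phi$ by a polynomial of degree $n$, and inject each datum for $L+1$ steps, with $L=2\lceil\log_2n\rceil$. This stretches the lags but does not change the degree. The answer is then ready before the next datum arrives, which gives universality with no delay on the time scale of the data.

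Second, a network that approximates a list of monomials serves every polynomial in their span. The coefficients enter only through the readout.

Third, the copies need not be exact. Since the inequality (4) is strict, the filter depends continuously on each Hamiltonian. An infinite sequence of Hamiltonians drawn independently as in Ref. [3] almost surely visits every neighborhood of a fixed regular one in the support infinitely often. The network can therefore be assembled from members of that sequence.

### C. Computation with noise robustness

Theorem 1 does not control the readout weights, which amplify measurement errors. We now obtain quantitative bounds for signed networks. Signed weights also arise in the trained and closed-loop networks of Ref. [3].

Suppose each recorded signal lies in $[-1,1]$ and differs from Eq. (3) by at most $\nu$. The recorded values are used in both the connections and the readout. Copies of a module's state can be prepared by replaying its recorded inputs [14]. If each signal is an average of $S$ independent outcomes $\pm1$, Hoeffding's inequality, applied conditionally on the past, gives

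$$\Pr(\text{one of } n \text{ recorded signals has error}>\nu)\le2n\,e^{-S\nu^2/2}.\tag{9}$$

A *circuit* is a finite acyclic graph whose nodes carry streams. An input node carries a component of $\boldsymbol u$. Every other node carries $Da$ or $D^2(aa')$, where the *operands* $a,a'$ are affine combinations of earlier nodes. Node streams vanish for $k\le0$, and operands vanish for $k<0$.

**Theorem 2.** *For each regular module there are $C,\nu_0>0$ with the following property. Let a circuit have $G$ nodes, let $m\ge2$ be an integer, and let $0<\nu\le\nu_0$. There is a signed network of at most $(6m+14)G$ copies, started at rest, with one readout per node. Each readout differs by at most*

$$\eta=Cm^2\nu^{(m-1)/(m+1)}\tag{10}$$

*from the node's operation applied to the readouts of its predecessors. This holds as long as the inputs, and the operands formed from the readouts, have remained in $[-2,2]$.*

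The constants do not depend on the circuit or the running time. Taking $m=\lceil\ln(1/\nu)\rceil$ gives $\eta=O(\nu\ln^2(1/\nu))$. Accuracy $\varepsilon$ per operation thus costs $O(\log(1/\varepsilon))$ modules and $S=\tilde O(\varepsilon^{-2})$.

*Proof.* By Eq. (5), one module realizes an input node or a delay node with error $O(\nu)$. Since $aa'=(\frac{a+a'}2)^2-(\frac{a-a'}2)^2$, it suffices to realize $D^2(f^2)$ for $\|f\|\le2$ with $3m+7$ modules.

We extract $q_i$ by driving modules at several amplitudes, a classical way to measure Volterra kernels [15]. Let $\psi$ be a real polynomial of degree at most $m$. Bernstein's inequality, applied twice to $\psi(\sin\phi)$, gives

$$|\psi''(0)|\le m^2\max_{[-1,1]}|\psi|.$$

By the separation theorem, the functional $\psi\mapsto\psi''(0)/m^2$ lies in the convex hull of the signed point evaluations. Carathéodory's theorem then gives points $\theta_j\in[-1,1]$ and weights $w_j$ such that, for all such $\psi$,

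$$\tfrac12\psi''(0)=\sum_{j=1}^{m+2}w_j\psi(\theta_j),\qquad\sum_j|w_j|\le m^2/2.\tag{11}$$

Let $\|a\|\le5$ and $r_0=r/5$. By Eq. (4), the function $\theta\mapsto\Gamma_i[\theta Da]_k$ is holomorphic on the disc $|\theta|\le r_0$ and bounded there uniformly in $a$ and $k$. Its quadratic coefficient is $(Dq_i[a])_k$. Put $\delta=\frac12r_0\nu^{1/(m+1)}$. By Cauchy's estimate, the Taylor remainder after degree $m$ is $O(\nu)$ on $[-\delta,\delta]$, uniformly in $m$.

Drive $m+2$ modules with $s=\delta\theta_jDa$, and combine their recorded values of $\Gamma_i$ with weights $w_j/\delta^2$. By Eq. (11), the result is

$$Dq_i[a]+O(m^2\nu/\delta^2)=Dq_i[a]+O\big(m^2\nu^{(m-1)/(m+1)}\big).$$

The same modules serve $i=0,1,2$.

Finally, one module supplies $f'=Df+O(\nu)$, with $\|f'\|\le3$ for small $\nu_0$. Use three groups of $m+2$ modules, for $a=f$, $f+f'$ and $f'$. The maps $q_i$ are Lipschitz on bounded sets, so Lemma 2 gives $D^2(f^2)$ with the stated error. ∎

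### D. Pulsed operation with any number of virtual nodes

The condition on $V$ and the use of matched modules can both be dropped if idle time is allowed. Divide time into frames of $K\ge2$ steps. External values are applied only at the first step of a frame. The readout is taken at the second step and stored for the next frame.

**Proposition 2.** *Let $N\ge3$, $V\ge1$ and $\tau>0$. For almost every choice of four Hamiltonians (1), there are $C>0$, $\kappa<1$ and a signed network of the four modules with the following property. Started at rest, it returns in each frame the product of two given numbers $a,a'\in[-2,2]$, with error at most $C(\nu+K\kappa^K)$.*

*Proof.* Condition (R1) does not involve $V$, so we may choose common bounds $r,\kappa$ in Eq. (4). We use only the signal $y^{1,V}$. A module at rest that receives $s_1,s_2$ emits $c_1s_1$ and then $c_1s_2+c_2s_1+c_3s_1s_2$, where

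$$c_1=\langle Z_1(\tau),Z_1\rangle,\quad c_2=\langle Z_1(\tau),I\otimes b\rangle,\quad c_3=\langle Z_1(\tau),Z\otimes b\rangle.\tag{12}$$

These are linearly independent analytic functions of $H$ (Appendix B). For almost every choice, the first module therefore has $c_1\ne0$, and the coefficient matrix of the other three is invertible. Given common inputs $s_1,s_2$ from rest, those three modules have a readout equal to $s_1s_2$.

Give the first module $s=ra'/2$ at the first step of the frame and $s=0$ afterward. Give the others $r/2$ times its previous recorded signal, plus $ra/4$ at the first step. All inputs satisfy $|s|\le r$.

At step $i$ of a frame, the first module's recorded signal is $O(\nu+\kappa^i)$. By Eq. (2), all four memories are $O(\nu+K\kappa^K)$ when the next frame starts. Up to this error, the last three modules start at rest and receive $s_1=ra/4$ and $s_2=r^2c_1a'/4$. Rescaling their readout gives $aa'$. ∎

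## V. Emulating dynamical systems

### A. Contracting systems

For contracting systems with a Barron-type Fourier condition, Ref. [9] achieves error $\varepsilon$ with $O(\varepsilon^{-2})$ trained gate blocks acting coherently on $O(\log(1/\varepsilon))$ qubits. Up to logarithms, the same number of untrained three-spin modules suffices.

**Corollary 1.** *Let $\boldsymbol v_k=F(\boldsymbol v_{k-1},\boldsymbol u_k)$, where $F:\mathbb R^M\times\mathbb R^d\to\mathbb R^M$ is a uniform contraction in its first argument. Suppose each component is a Fourier integral with $\int(1+|\omega|_1)^2|\hat F_i(\omega)|\,d\omega<\infty$. Then a signed network of $\tilde O(\varepsilon^{-2})$ copies of any regular module reproduces $\boldsymbol v_k$ within $\varepsilon$. The delay and initial transient are $O(\log^2(1/\varepsilon))$, and the required precision is $1/\nu=\tilde O(1/\varepsilon)$.*

*Proof.* We use Barron's sampling argument [16]. With $\boldsymbol\zeta=(\boldsymbol v,\boldsymbol u)$, write

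$$F_i(\boldsymbol\zeta)=C_i\,\mathbb E\big[w\cos(\omega\cdot\boldsymbol\zeta+\phi)\big],\qquad w=(1+|\omega|_1)^{-2},\quad|\phi|\le\pi.$$

Work on the cube $|\boldsymbol\zeta|_\infty\le B:=1+2\max_iC_i$. The integrand is bounded by one and is 1-Lipschitz. Hoeffding's inequality on an $\varepsilon$-net gives an average of $O(\varepsilon^{-2}\log(1/\varepsilon))$ terms with uniform error $O(\varepsilon)$. Discarding terms with $w<\varepsilon$ adds $O(\varepsilon)$.

For each remaining term, take the least $j$ with $2^j\ge B|\omega|_1+\pi$, so $4^j=O(1/w)$. Compute the cosine of $2^{-j}(\omega\cdot\boldsymbol\zeta+\phi)$ from its nested Taylor formula, using $O(\log(1/\varepsilon))$ nodes. Then apply $c\mapsto2c^2-1$ a total of $j$ times. All exact operands lie in $[-1,1]$, including during start-up.

A doubling changes an error $e$ to at most $4e+2e^2+2\eta$. If $\eta$ and the initial error are small multiples of $\varepsilon$, the errors remain small and end at $O(\varepsilon/w)$. After multiplication by $w$, they are $O(\varepsilon)$.

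Compose $O(\log(1/\varepsilon))$ copies of this circuit, starting from $\boldsymbol v=0$ and aligning paths with delay nodes. By contraction, the total error is $O(\varepsilon)$. Delay lines have length $O(\log^2(1/\varepsilon))$, so it suffices that $\eta$ be a small multiple of $\varepsilon/\log^2(1/\varepsilon)$. Theorem 2 gives the claim. ∎

### B. Chaotic systems

Let $F:\mathbb R^M\to\mathbb R^M$ be a polynomial map of degree $n\ge2$ with $Q$ monomials in total. The integrators used in Ref. [3] for the Lorenz and Kuramoto–Sivashinsky equations are maps of this kind on the full state. Assume that $F$ has an ergodic invariant measure $\mu$ with compact support and largest Lyapunov exponent $\Lambda_1>0$. Rescale the support into $(-1,1)^M$.

Binary trees of products evaluate $F$ with $G\le M+2nQ$ nodes. Realize this circuit by Theorem 2, and set $L=2\lceil\log_2n\rceil+1$. Supply the first $L$ inputs externally. After that, use the previous readout as the input, which amounts to changing the weights in Eq. (8). The closed network advances $L$ interleaved forecasts, each by one iteration every $L$ steps.

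The valid prediction time (VPT) is $\Lambda_1$ times the number of iterations before the error first exceeds a fixed threshold.

**Theorem 3.** *Take the initial points from a suitable set of full $\mu$-measure, and use $S$ measurements per signal. Let $m\ge2$ be fixed or equal to $\lceil\ln S\rceil$. For large $S$, a closed network of at most $(6m+14)(M+2nQ)$ copies of any regular module achieves*

$$\mathrm{VPT}\ge\left(\frac{m-1}{2(m+1)}-o(1)\right)\ln S\tag{13}$$

*with probability at least $1-1/S$.*

*Proof.* Set $\nu=\sqrt{6\ln S/S}$. The first $O(\ln S)$ steps involve $O(\ln^2S)$ signals. By Eq. (9), all have error at most $\nu$ with the required probability.

Each layer of products changes an error $e$ to at most $2e+e^2+\eta$. Hence, while the forecasts remain in the cube,

$$\hat{\boldsymbol v}_{t+1}=F(\hat{\boldsymbol v}_t)+O(\eta),\qquad\hat{\boldsymbol v}_0=\boldsymbol v_0 .$$

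Let $\varphi_j=\max(0,\ln\|\partial F^j\|)$, where $\partial F^j$ is the Jacobian of the $j$th iterate. By the Furstenberg–Kesten theorem and bounded convergence, $\varphi_j/j\to\Lambda_1$ in $L^1(\mu)$. The Birkhoff average $\bar\varphi_j$ along orbits of $F^j$ is a conditional expectation of $\varphi_j$. Thus $\bar\varphi_j/j\to\Lambda_1$ in $L^1$, and almost everywhere along a subsequence. For almost every $\boldsymbol v_0$ and every $\gamma>0$, we can therefore fix $j$ with

$$\bar\varphi_j(\boldsymbol v_0)+1\le j(\Lambda_1+\gamma).$$

Put $d_i=\|\hat{\boldsymbol v}_{ij}-\boldsymbol v_{ij}\|$. By uniform continuity, there is $d_*>0$ such that, for $d_i\le d_*$ and small $\eta$, the next $j$ iterates stay in the cube and within the threshold, and

$$d_{i+1}\le e^{\varphi_j(\boldsymbol v_{ij})+1}d_i+C'\eta .$$

All exponents are positive, so

$$d_i\le C'\eta\,i\exp\sum_{t<i}\big(\varphi_j(\boldsymbol v_{tj})+1\big)\le C''\eta\,e^{ij(\Lambda_1+2\gamma)}.$$

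This argument applies to the $L$ forecasts simultaneously. They remain valid for at least $(\ln(1/\eta)-O(1))/(\Lambda_1+2\gamma)$ iterations. Substituting Eq. (10) and letting $\gamma\to0$ proves Eq. (13). ∎

The choice $m=\lceil\ln S\rceil$ gives $(\frac12-o(1))\ln S$ Lyapunov times. With fixed $m$, a fixed number of modules reaches any prescribed horizon. For a local lattice map of bounded degree, $Q=O(M)$, so the number of modules is linear in the number of sites.

Proposition 2 gives a second realization, with one layer of products per frame and $K=O(\ln S)$. Its error per product is $O(\nu)$. The same proof then gives the coefficient $\frac12$ with at most $4G$ independently drawn modules, for every $N\ge3$ and $V\ge1$.

## VI. Conclusion and discussion

We have shown that almost every three-spin Ising system is a universal building block for higher-order quantum reservoirs, and that no smaller Ising system is. This answers the design question of Ref. [3]. It also proves that linear connections give strictly more expressive power than spatial multiplexing [2].

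The closest earlier theorem is that of Gonon, Martínez-Peña and Ortega [9], which extends the static results of Ref. [17]. We keep their linear readout and, up to logarithms, their approximation rate. We remove the trained quantum gates, the nonlinear encoding and the growth of the coherent register. The costs are an output delay or repeated inputs, and a larger total number of spins.

Several related ideas precede this work. Maass, Joshi and Sontag [18] showed that suitable, generally nonlinear, feedback makes a fixed classical system universal. Soh [19] obtains products of inputs at different times from a Kerr element in an optical loop. Monomials of delayed inputs are the features of next-generation reservoir computing [20], where they are computed digitally. Differentiation with respect to weights, used in Theorem 1, is standard for neural networks [21]. The new ingredients here are the identity (7) and the proof that its hypotheses hold for almost every Ising module.

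Our theorems construct the connections. They do not show that a dense random connection matrix is universal, and the noise bounds require signed weights. The constants depend on the module and can be large near irregular Hamiltonians. We claim no quantum speedup, since modules of fixed size can be simulated efficiently. Whether Theorem 1 holds for a generic module with $V=1$ remains open.

## Appendix A: Generic Ising modules

We prove Lemma 1. We use repeatedly that a nonzero real-analytic function vanishes only on a null set.

### 1. Distinct energy gaps

We claim that, for almost every $H$, the differences $E_a-E_c$ with $a\ne c$ are all distinct. Such statements are known for general local Hamiltonians [22], but the family (1) needs its own argument.

The product of all differences between these gaps is symmetric in the eigenvalues, so it is a polynomial in the couplings. We show that it is nonzero. Near $h=0$ and generic $g$, the eigenvalues are analytic functions $E_\sigma$ labeled by $\sigma\in\{\pm1\}^N$. It suffices to show that

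$$E_\sigma+E_{\sigma'}\equiv E_\pi+E_{\pi'}\quad\Longrightarrow\quad\{\sigma,\sigma'\}=\{\pi,\pi'\}.$$

At $h=0$, the identity gives $\sigma+\sigma'=\pi+\pi'$.

By third-order perturbation theory, the coefficient of $h_{ij}h_{jk}h_{ik}$ in $E_\sigma$ is $\chi(g_i\sigma_i,g_j\sigma_j,g_k\sigma_k)$. Summing over the six orders of the three edges gives

$$\chi(a_1,a_2,a_3)=\frac{a_1+a_2+a_3}{(a_1+a_2)(a_2+a_3)(a_1+a_3)}.$$

Since $\chi$ is unchanged by reversing all signs, this coefficient has the form

$$\chi_0+\chi_{ij}\sigma_i\sigma_j+\chi_{jk}\sigma_j\sigma_k+\chi_{ik}\sigma_i\sigma_k .$$

Here $\chi_{ij}$ is the part of $\chi(g_i,g_j,g_k)$ that is odd in $g_i$ and $g_j$ and even in $g_k$.

If one of $\chi_{ij},\chi_{jk},\chi_{ik}$ vanished, all would vanish by symmetry, and $\chi$ would be even in each variable. This is false, since $\chi$ has a pole along $a_1=-a_2$ but not along $a_1=a_2$. The three functions have different parities, so they are linearly independent.

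It follows that $\sigma\sigma^\top+\sigma'\sigma'^\top=\pi\pi^\top+\pi'\pi'^\top$. Together with the equality of sums, this gives

$$(\sigma-\sigma')(\sigma-\sigma')^\top=(\pi-\pi')(\pi-\pi')^\top.$$

Hence $\sigma-\sigma'=\pm(\pi-\pi')$, which proves the claim.

Along the ray $\lambda H$ through a Hamiltonian with distinct gaps, two of the phases $e^{i\lambda(E_a-E_c)\tau}$ coincide for only countably many $\lambda$. For almost every $H$, these phases are therefore distinct. In particular, none equals one.

### 2. Nonzero matrix elements

We claim that, for almost every $H$, $\langle a|Z_1|c\rangle\ne0$ for all eigenstates $a,c$ of the same parity.

Within one parity sector, let $Q_a=\prod_{c\ne a}(H-E_c)$. The product $\prod_{a,c}\mathrm{Tr}(Q_aZ_1Q_cZ_1)$ is symmetric in that sector's eigenvalues, so it is a polynomial in the couplings. It is nonzero exactly when the sector has simple spectrum and all these matrix elements are nonzero. One example therefore suffices.

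Take $H=\sum_{j\ge2}2^j(X_1X_j+Z_j)$. Let $|\psi_\sigma\rangle$ be the product eigenvectors of the operators $X_j+Z_j$, $j\ge2$, and let $|\pm\rangle$ be the eigenvectors of $X_1$. The eigenvectors of parity $\pm1$ are

$$\big(|+\rangle|\psi_\sigma\rangle\pm|-\rangle\,p|\psi_\sigma\rangle\big)/\sqrt2,$$

with energies $\sqrt2\sum_j2^j\sigma_j$, which are distinct in each sector. The matrix elements of $Z_1$ are $\pm\langle\psi_\sigma|p|\psi_{\sigma'}\rangle$. All have modulus $2^{-(N-1)/2}$.

From now on, assume the generic properties of Secs. 1 and 2. An operator that commutes with $H$ is then diagonal in the energy basis. If it also commutes with $Z_1$, it is constant on each sector. Thus

$$[A,H]=[A,Z_1]=0\quad\Longrightarrow\quad A\in\mathrm{span}(I,P).\tag{A1}$$

### 3. Condition (R1)

The map $T$ is a unitary conjugation followed by an orthogonal projection, so its spectral radius is at most one. If $TA=\lambda A$ with $A\ne0$ and $|\lambda|=1$, the projection loses nothing. Hence $U(I\otimes A)U^\dagger=\lambda I\otimes A$.

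If $\lambda\ne1$, distinctness of the phases makes $I\otimes A$ a multiple of a single $|a\rangle\langle c|$. This is impossible because $I\otimes A$ has even rank. If $\lambda=1$, then $I\otimes A$ commutes with $H$ and lies in $\mathrm{span}(I,P)$ by Eq. (A1). It also commutes with $X_1$, so $A$ is a multiple of $I$ and is not traceless.

### 4. Condition (R2)

This is a form of tomography from the time series of one observable [23]. For $A\in\mathcal W$, put $f_A(t)=\langle Z_1(t),A\rangle$. Suppose $f_A\equiv0$. The gaps are distinct and the matrix elements are nonzero, so $A$ is diagonal in the energy basis. Equation (A1) then gives $A=0$.

The functions $f_A$ thus form a space of dimension $n=\dim\mathcal W$. Choose a basis $f_i(t)=t^{n_i}+O(t^{n_i+1})$ with distinct orders $n_i$. Then

$$\det[f_i(v\theta)]_{i,v=1}^n=\theta^{\sum_in_i}\big(\det[v^{n_i}]+O(\theta)\big).$$

The generalized Vandermonde determinant on the right is nonzero. The left side is analytic, so it vanishes for only countably many $\theta$. Replacing $H$ by $\lambda H$ corresponds to $\theta=\lambda\tau/V$. Hence (R2) holds at almost every point of almost every ray.

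### 5. Condition (R3)

The Gram determinant is analytic, so again one example suffices. Take $N=3$ and

$$\tau H=tH_0,\qquad H_0=X_1B+Z_1+H',\qquad B=h_2X_2+h_3X_3,\qquad H'=Z_2+Z_3,$$

with $h_2=1$, $h_3=2$ and small $t>0$.

Let $\mathcal C$ denote complex conjugation. The antiunitary operator $Y_1X_2X_3\mathcal C$ reverses $H_0$ and $Z_1$, and so commutes with $U$. Consequently, $T$ commutes with conjugation by $X_2X_3\mathcal C$, under which $b$ is odd and $p$ is even. It suffices to prove independence separately for $b,Tb$ and for $p,Tp,T^2p$.

Expanding the definition of $T$ gives

$$(T-1)A=-it[H',A]-\tfrac{t^2}2\big([H',[H',A]]+[B,[B,A]]\big)+O(t^3).\tag{A2}$$

The odd Hermitian operators that commute with $p$ are spanned by $Z_2,Z_3$, so $b$ lies in this span. With $\mathrm{ad}=[H_0,\cdot\,]$ and $j=2,3$,

$$\mathrm{ad}^2Z_1=4\big(Z_1B^2-X_1B+Y_1(h_2Y_2+h_3Y_3)\big),$$
$$\mathrm{ad}^2Z_j=4h_j\big(h_jZ_j-X_1X_j+Y_1Y_j\big).$$

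In the expansion of $\langle Z_j,UZ_1U^\dagger\rangle$, odd orders vanish because $H_0$ is real. Orders zero and two also vanish, while $\langle\mathrm{ad}^2Z_j,\mathrm{ad}^2Z_1\rangle=32h_j^2$. Using Eq. (A2), we obtain

$$b=\tfrac43t^4\sum_jh_j^2Z_j+O(t^6),\qquad(T-1)b=-\tfrac83t^6\sum_jh_j^4Z_j+O(t^7).\tag{A3}$$

The leading directions are $Z_2+4Z_3$ and $Z_2+16Z_3$, which are independent.

Finally, $[B,[B,p]]=20p-16Y_2Y_3$, so Eq. (A2) gives

$$(T-1)p=t^2(8Y_2Y_3-10p)+O(t^3),$$
$$(T-1)^2p=-16t^3(X_2Y_3+Y_2X_3)+O(t^4).$$

These two operators and $p$ are independent for small $t$.

For $N>3$, set all couplings and fields of the extra spins to zero. Then $b,Tb$ acquire a factor $I$, and $p,Tp,T^2p$ acquire a factor $Z_4\cdots Z_N$. Independence is preserved. ∎

## Appendix B: Independence of the pulse coefficients

We show that the functions in Eq. (12) are linearly independent. Uncoupled spins do not change them, so let $N=3$.

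At $H=0$, we have $(c_1,c_2,c_3)=(1,0,0)$. Next take the Hamiltonian of Appendix A5 with $h_3=0$. Then $b=\beta Z_2$, with $\beta\ne0$ by Eq. (A3). Reality of $H$ gives $c_2=\beta^2$, and conservation of $Z_1Z_2$ gives $c_3=0$. It remains to show that $c_3\not\equiv0$.

Choose $H$ with the generic properties of Appendices A1 and A2, close to $h=0$ and $g=(1,2,4)$. Let $\omega=E_a-E_c$ be the largest gap within a parity sector. As a function of $\tau$, $c_3$ is an exponential sum. Its coefficient of $e^{2i\omega\tau}$ is

$$\tfrac1{16}\,|\langle a|Z_1|c\rangle|^2\ \langle c|\,Z\otimes\mathrm{Tr}_1(|c\rangle\langle a|)\,|a\rangle .$$

Write $|a\rangle=|0\rangle|a^0\rangle+|1\rangle|a^1\rangle$, and likewise for $|c\rangle$. The two components have opposite parity and are orthogonal. The last factor therefore equals

$$\|a^0\|^2\|c^0\|^2-\|a^1\|^2\|c^1\|^2=\tfrac12\big(\langle a|Z_1|a\rangle+\langle c|Z_1|c\rangle\big).$$

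At $h=0$ and $g=(1,2,4)$, the highest and lowest states of each sector have the same value of $Z_1$. This factor is thus close to $\pm1$, and $c_3$ is a nonzero function of $\tau$. Rescaling $H$ shows that it is a nonzero function of $H$ for each fixed $\tau>0$. ∎
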